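\documentclass[twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bn}{\mathbf{n}}

\title[Sharp constants in hypercontractive moment inequalities]{Sharp constants in the hypercontractive\\ moment inequalities for spherical harmonics,\\ Wiener chaos and Walsh polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $q\geq 3$ and every degree $d$ we determine the best dimension-free constant in the inequality $\|f\|_q\leq C\|f\|_2$ for spherical harmonics, for Wiener chaos and for homogeneous Walsh polynomials. In all three cases it is the normalized $L^q$ norm of the Hermite polynomial $h_d$. More generally, every spectral multiplier of the Ornstein--Uhlenbeck operator has the same norm from $L^2$ to $L^q$ in all dimensions, and this number is also its dimension-free norm on the hypercube. The last assertion fails for $2<q<3$.
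\end{abstract}

\keywords{Hypercontractivity, spherical harmonics, Wiener chaos, Khinchin inequality}
\subjclass[2020]{60E15, 42B35, 47A30, 33C55}

\maketitle

\section{Introduction}

\subsection{Moments of homogeneous polynomials}
Let $\Sp^n\subset\R^{n+1}$ be the unit sphere with its rotation invariant probability measure, and let $\Delta$ be its Laplace--Beltrami operator. A polynomial $f:\Sp^n\to\mathbb C$ has a unique finite expansion
\begin{align}\label{exp}
f=\sum_{k\geq 0}f_k
\end{align}
with $-\Delta f_k=k(k+n-1)f_k$. Two other probability spaces carry such an expansion. On $\R^n$ with the standard Gaussian measure, $f_k$ lies in the $k$-th Wiener chaos. This is the span of the products
$$
h_\alpha(x)=h_{\alpha_1}(x_1)\cdots h_{\alpha_n}(x_n),\qquad \alpha_1+\dots+\alpha_n=k,
$$
where $h_j$ is the monic Hermite polynomial of degree $j$ for the Gaussian measure, so that $\|h_j\|_2^2=j!$. On the hypercube $\{-1,1\}^n$ with the uniform measure, $f_k$ is a linear combination of products of $k$ distinct coordinates. In each of the three cases we call $f$ \emph{homogeneous of degree $d$} if $f=f_d$. We write $\E$ for the integral, and $g$ for a standard Gaussian random variable.

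For $1<p\leq q<\infty$ and $r\geq0$, the operator $f\mapsto\sum r^kf_k$ is a contraction from $L^p$ to $L^q$ on any of these spaces precisely when $r^2\leq\frac{p-1}{q-1}$. This is due to Bonami~\cite{Bo} on the hypercube and to Nelson~\cite{Ne} in Gauss space. On the sphere it was a conjecture of Stein, which Beckner~\cite{Be} proved after the cases $n=1,2$ had been treated in \cite{We,Ja1}. A basic consequence is that
\begin{align}\label{bn}
\|f\|_q\leq (q-1)^{d/2}\,\|f\|_2\qquad\text{if $q\geq2$ and $f$ is homogeneous of degree $d$}.
\end{align}
For spherical harmonics, inequalities of this type are studied in \cite{Du,DFT}.

The true size of the ratio $\|f\|_q/\|f\|_2$ limits the hypercontractivity of every other semigroup that is diagonal in the expansion \eqref{exp}. Mueller and Weissler~\cite{MW} asked about the semigroup $e^{-t\sqrt{-\Delta}}$. Frank and Ivanisvili~\cite{FI} showed that it is hypercontractive at the rate predicted by the spectral gap when $n\leq3$, but not when $n$ is large; see \cite{HZ} for other orthogonal expansions. Their counterexamples are zonal harmonics of a fixed degree $d$, which behave like $h_d$ as $n\to\infty$. This leads to the question whether $h_d$ is the worst case, that is, to the question of the best constant in \eqref{bn}.

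For $d=1$ on the hypercube this is the problem of the best constant in Khinchin's inequality, solved by Whittle~\cite{Wh} for $q\geq3$ and by Haagerup~\cite{Ha} in general. For Wiener chaos of arbitrary degree the problem is discussed by Janson~\cite{Ja2} and Larsson-Cohn~\cite{LC}. If $q$ is an even integer, one can expand $\E f^q$ by the diagram formula and apply the Cauchy--Schwarz inequality to each term, and this shows that $h_d$ is extremal. We are not aware of a solution for general $d$ at any other exponent $q>2$. Our first theorem gives the answer for all real $q\geq3$.

\begin{theorem}\label{thm1}
Let $3\leq q<\infty$, $d\geq1$ and $C>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $\|f\|_q\leq C\|f\|_2$ for all $n$ and all $f$ homogeneous of degree $d$ on $\Sp^n$.
\item[(ii)] $\|f\|_q\leq C\|f\|_2$ for all $n$ and all $f$ homogeneous of degree $d$ on $\R^n$.
\item[(iii)] $\|f\|_q\leq C\|f\|_2$ for all $n$ and all $f$ homogeneous of degree $d$ on $\{-1,1\}^n$.
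\item[(iv)] $C\geq C_{d,q}:=\|h_d\|_q/\sqrt{d!}$.
\end{itemize}
Moreover, if $q>3$ and $C=C_{d,q}$, then a real $f$ gives equality in \textup{(ii)} if and only if it is a multiple of $h_d(x\cdot e)$ for a unit vector $e$.
\end{theorem}

By the main result of \cite{LC}, $C_{d,q}\sim c(q)\,d^{-1/4}(q-1)^{d/2}$ as $d\to\infty$. Hence \eqref{bn} loses a factor of the exact order $d^{1/4}$.

\subsection{General multipliers}
For a sequence $m=(m_k)_{k\geq0}$ of complex numbers put $T_mf=\sum m_kf_k$. If $\Omega$ is one of our spaces, let
$$
\|T_m\|_{\Omega}=\sup\big\{\|T_mf\|_q:\ f\text{ a polynomial on }\Omega,\ \|f\|_2\leq1\big\}\in[0,\infty].
$$
When $m_k=r^k$, the operator on $\R^n$ is a tensor power, and for this reason Nelson's theorem reduces to one dimension. It turns out that the reduction needs neither a product structure nor positivity of the kernel.

\begin{theorem}\label{thm2}
Let $3\leq q<\infty$, and let $m$ be any sequence. Then
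\begin{align}\label{mult}
\|T_m\|_{\R^n}=\|T_m\|_{\R}\quad\text{for all } n\geq1,\qquad\text{and}\qquad
\sup_{n\geq1}\|T_m\|_{\{-1,1\}^n}=\|T_m\|_{\R}.
\end{align}
If $m$ has finite support, then also $\lim_{n\to\infty}\|T_m\|_{\Sp^n}=\|T_m\|_\R$. Finally, for each $2<q<3$ there is an $m$ for which the second identity in \eqref{mult} is false.
\end{theorem}

For example, the best constant in $\|f\|_q\leq C\|f\|_2$ for polynomials of degree \emph{at most} $d$, in Gauss space or on the hypercube, is the best constant for polynomials of a single Gaussian variable.

Both theorems follow from a comparison principle which is not restricted to powers. We call $\Phi\in C^2(\R)$ \emph{admissible} if $\Phi''$ is convex and grows at most polynomially. The function $|t|^q$ is admissible for $q\geq3$.

\begin{theorem}\label{thm3}
Let $\Phi$ be admissible, let $S$ be a finite set of nonnegative integers, and let $b_j>0$ for $j\in S$. Let $f=\sum_{j\in S}f_j$ be a real polynomial on $\R^n$ or on $\{-1,1\}^n$ with $\sum_{j\in S}b_j\|f_j\|_2^2=1$. Then
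$$
\E\,\Phi(f)\leq\max\Big\{\E\,\Phi\Big(\sum_{j\in S}c_jh_j(g)\Big):\ c_j\in\R,\ \sum_{j\in S}b_j\,j!\,c_j^2=1\Big\}.
$$
\end{theorem}

For linear forms on the hypercube this is a theorem of Eaton~\cite{Ea}, which Pinelis~\cite{Pi} used to bound the tails of Rademacher sums by a constant multiple of the Gaussian tail. His argument now gives the worst tail in every degree, up to a constant factor.

\begin{corollary}\label{cor}
Let $d\geq1$, and let $f$ be real and homogeneous of degree $d$ on $\Sp^n$, $\R^n$ or $\{-1,1\}^n$, with $\|f\|_2=1$. Then
$$
\mathbb P(|f|\geq t)\leq\Big(\frac{2e^3}{9}+o(1)\Big)\,\mathbb P\big(|h_d(g)|\geq t\sqrt{d!}\,\big)\qquad\text{as } t\to\infty,
$$
where the term $o(1)$ depends only on $d$ and $t$.
\end{corollary}

We prove Theorem~\ref{thm3} by examining the second variation at a maximizer, a strategy that Frank and Lieb~\cite{FL} used for the Hardy--Littlewood--Sobolev inequality. If a maximizer depends on two directions, then a complex combination of them produces three variations whose second derivatives add up to a positive quantity (Lemma~\ref{identity}). One of these variations involves a new independent variable which counts as having degree two. We therefore work with Gaussian variables of all degrees from the start. Such variables arise naturally in limits in law of Wiener chaoses, see \cite{HMP}, but our argument stays in finite dimensions. At the end they are removed by a replacement in the style of Lindeberg.

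We do not know whether Theorem~\ref{thm1} remains true for $2<q<3$. Our results on the sphere are sharp as $n\to\infty$. They do not determine the best constant on a fixed sphere, nor the optimal time for $e^{-t\sqrt{-\Delta}}$ in a fixed dimension $n\geq4$, which is asked for in \cite{FI}.

\section{Proof of Theorem~\ref{thm3}}

The case $S=\{0\}$ is trivial, so let $D=\max S\geq1$. Until Section~\ref{concl} we assume that
\begin{align}\label{smooth}
\Phi\in C^\infty(\R),\quad\text{each derivative of $\Phi$ has polynomial growth},\quad \Phi^{(4)}>0\ \text{on }\R\setminus\{0\}.
\end{align}
The zero set of a nonzero polynomial has measure zero. Therefore, for real polynomials $X$ and $Q$,
\begin{align}\label{pos}
\E\,\Phi^{(4)}(X)\,Q^2>0\qquad\text{if } X\not\equiv0\text{ and } Q\not\equiv0.
\end{align}

\subsection{Gaussian variables with weights}
Let $\bn=(n_1,\dots,n_D)$ be a vector of positive integers. Take $n_1+\dots+n_D$ independent standard Gaussian variables $x_i$, and assign to each of them a weight $\omega_i$ in such a way that exactly $n_k$ variables have weight $k$. We say that a polynomial has \emph{weight $j$} if it is a linear combination of products $h_\alpha$ with $\sum_i\omega_i\alpha_i=j$. Polynomials of different weights are orthogonal.

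Let $V(\bn)$ be the space of real polynomials $X=\sum_{j\in S}X_j$, where $X_j$ has weight $j$. It has finite dimension, and we give it the inner product
$$
\langle X,Y\rangle=\sum_{j\in S}b_j\,\E X_jY_j,
$$
which we extend bilinearly to complex polynomials. Put
$$
M(\bn)=\max\big\{\E\,\Phi(X):\ X\in V(\bn),\ \langle X,X\rangle=1\big\}.
$$
Clearly $M$ is nondecreasing in each $n_k$. The Gaussian polynomials in Theorem~\ref{thm3} are the unit vectors of $V(n,1,\dots,1)$ which depend only on the variables of weight one. An orthogonal change of the variables of one fixed weight preserves the Wiener chaoses in those variables, so it preserves weights, the inner product and $\E\,\Phi(X)$.

The operator $\partial_i=\partial/\partial x_i$ lowers the weight by $\omega_i$, and its adjoint $\partial_i^*=x_i-\partial_i$ raises the weight by $\omega_i$. For a complex vector $\zeta$ set
$$
A=\sum_i\zeta_i\partial_i,\qquad B=\sum_i\zeta_i\partial_i^*,
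$$
and let $\bar A$, $\bar B$ be the corresponding operators for $\bar\zeta$. For smooth complex functions $F$, $G$ whose derivatives grow polynomially, we have
\begin{align}\label{parts}
\E\,F\,BG=\E\,(AF)\,G\qquad\text{and}\qquad B(FG)=F\,BG-(AF)\,G,
\end{align}
and likewise for $\bar A$, $\bar B$.

\begin{lemma}\label{identity}
Let $X$ be a real polynomial, and put
$$
U=BAX,\qquad Z=A\bar AX,\qquad W=\bar B\bar AU+2B\bar BZ.
$$
Then $Z$ is real, and for every smooth $\Psi$ whose derivatives grow polynomially,
\begin{align}\label{key}
\E\,\Psi''(X)\big(|U|^2+2Z^2\big)-\E\,\Psi'(X)\,W=\E\,\Psi^{(4)}(X)\,|AX|^4.
\end{align}
\end{lemma}

\begin{proof}
Since $X$ is real, $\bar AX=\overline{AX}$ and $\bar B\bar AX=\bar U$. Since $A$ and $\bar A$ commute, $Z$ is real. By \eqref{parts},
\begin{align*}
\E\,\Psi'(X)\,\bar B\bar AU&=\E\,\big(\bar B\bar A\,\Psi'(X)\big)\,U
=\E\,\big(\Psi''(X)\,\bar U-\Psi'''(X)(\bar AX)^2\big)\,U\\
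&=\E\,\Psi''(X)|U|^2-\E\,A\big(\Psi'''(X)(\bar AX)^2\big)\,AX\\
&=\E\,\Psi''(X)|U|^2-\E\,\Psi^{(4)}(X)|AX|^4-2\,\E\,\Psi'''(X)|AX|^2Z.
\end{align*}
Similarly,
$$
\E\,\Psi'(X)\,B\bar BZ=\E\,\big(\bar AA\,\Psi'(X)\big)\,Z=\E\,\Psi''(X)Z^2+\E\,\Psi'''(X)|AX|^2Z.
$$
When we add twice the second identity to the first, the terms with $\Psi'''$ cancel, and \eqref{key} follows.
\end{proof}

\subsection{Reduction to one variable of each weight}

\begin{lemma}\label{rank}
Let $X$ be a maximizer for $M(\bn)$, and let $1\leq k\leq D$. If $2k\leq D$, assume that $X$ does not depend on a certain variable $y$ of weight $2k$. Then, after an orthogonal change of the variables of weight $k$, the polynomial $X$ depends on at most one of them.
\end{lemma}

\begin{proof}
Let $\lambda=\E\,\Phi'(X)X$. For a unit vector $Y\in V(\bn)$ orthogonal to $X$, the function $\theta\mapsto\E\,\Phi(X\cos\theta+Y\sin\theta)$ has a maximum at $\theta=0$. Its first two derivatives give
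\begin{align}
\E\,\Phi'(X)\,Y&=\lambda\langle X,Y\rangle&&\text{for all } Y\in V(\bn),\label{first}\\
\E\,\Phi''(X)\,Y^2&\leq\lambda\langle Y,Y\rangle&&\text{for all } Y\in V(\bn)\text{ with }\langle X,Y\rangle=0.\label{second}
\end{align}
By linearity, \eqref{first} extends to the complexification of $V(\bn)$.

Consider the positive semidefinite matrix
$$
\rho_{il}=\sum_{j\in S}b_j\,\E\,(\partial_iX_j)(\partial_lX_j),
$$
where $i$ and $l$ run over the variables of weight $k$. The derivative of $X$ along any vector in the kernel of $\rho$ vanishes. So it suffices to show that $\rho$ has rank at most one.

Suppose that $e$ and $e'$ are orthonormal eigenvectors of $\rho$ with positive eigenvalues $\kappa$ and $\kappa'$. We define $A$, $B$, $U$, $Z$, $W$ as above, with
$$
\zeta=\frac{e}{\sqrt\kappa}+\sqrt{-1}\,\frac{e'}{\sqrt{\kappa'}}.
$$
This choice ensures that
\begin{align}\label{null}
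\langle X,U\rangle=\sum_{j\in S}b_j\,\E\,(AX_j)^2=\sum_{i,l}\rho_{il}\zeta_i\zeta_l=0,
\qquad\text{while}\qquad \sum_{j\in S}b_j\,\E\,|AX_j|^2=2.
\end{align}
Write $U_j$, $Z_j$, $W_j$ for the polynomials obtained from $X_j$ in place of $X$. Then $U_j$ and $W_j$ have weight $j$, and $Z_j$ has weight $j-2k$. Thus $U$ and $W$ belong to the complexification of $V(\bn)$. If $2k\leq D$, then $Z$ does not depend on $y$, so $yZ$ belongs to $V(\bn)$ and is orthogonal to $X$. If $2k>D$, then $Z=0$, and we read $yZ$ as $0$.

By \eqref{null} we may apply \eqref{second} to $\operatorname{Re}U$ and to $\operatorname{Im}U$, as well as to $yZ$. This yields
$$
\E\,\Phi''(X)\big(|U|^2+2Z^2\big)\leq\lambda\sum_{j\in S}b_j\,\E\big(|U_j|^2+2Z_j^2\big).
$$
Lemma~\ref{identity}, applied to $X_j$ and $\Psi(t)=t^2/2$, shows that $\E(|U_j|^2+2Z_j^2)=\E X_jW_j$. Hence the right side equals $\lambda\langle X,W\rangle$, which is $\E\,\Phi'(X)W$ by \eqref{first}. Now Lemma~\ref{identity} with $\Psi=\Phi$ gives
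$$
\E\,\Phi^{(4)}(X)\,|AX|^4\leq0.
$$
Since $AX\not\equiv0$ by \eqref{null}, this contradicts \eqref{pos}.
\end{proof}

\begin{lemma}\label{ones}
$M(\bn)=M(1,\dots,1)$ for every $\bn$.
\end{lemma}

\begin{proof}
We show by downward induction on $k\in\{0,\dots,D\}$ that
\begin{align}\label{ind}
M(n_1,\dots,n_D)=M(n_1,\dots,n_k,1,\dots,1)\qquad\text{for all }\bn.
\end{align}
There is nothing to prove for $k=D$. Assume \eqref{ind} for some $k\geq1$, and let $X$ be a maximizer for $M(n_1,\dots,n_k,1,\dots,1)$. If $2k\leq D$, add a new variable of weight $2k$. Since $2k>k$, \eqref{ind} shows that this does not increase the maximum, so $X$ is still a maximizer. By Lemma~\ref{rank} we may assume that $X$ depends on at most one variable of weight $k$. Therefore
$$
M(n_1,\dots,n_k,1,\dots,1)\leq M(n_1,\dots,n_{k-1},1,1,\dots,1).
$$
The reverse inequality is trivial, and \eqref{ind} follows with $k-1$ in place of $k$.
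\end{proof}

\subsection{Removing the variables of weight at least two}

\begin{lemma}\label{remove}
A maximizer for $M(1,\dots,1)$ depends only on the variable of weight one.
\end{lemma}

\begin{proof}
Let $X$ be a maximizer, and let $x$ be the variable of weight $k\geq2$. For $0\leq\varepsilon\leq\frac12$ we substitute $\sqrt{1-\varepsilon^2}\,x+\varepsilon y$ for $x$, where $y$ is a new variable of weight $k$. This changes neither the law of $X$ nor $\langle X,X\rangle$. By the addition formula
$$
h_a\big(\sqrt{1-\varepsilon^2}\,x+\varepsilon y\big)=\sum_{l=0}^a\binom al(1-\varepsilon^2)^{(a-l)/2}\,\varepsilon^l\,h_{a-l}(x)\,h_l(y),
$$
the result has the form
$$
X^\varepsilon=\sum_{0\leq l\leq D/k}\varepsilon^l\,h_l(y)\,Q_{l,\varepsilon}.
$$
Here the $Q_{l,\varepsilon}$ are polynomials in the old variables, their coefficients are continuous in $\varepsilon$, and $Q_{0,0}=X$, $Q_{1,0}=\partial X/\partial x$.

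Next we replace the factors $h_l(y)$ by other polynomials. Take new variables $u$, $v$ and $w_l$, $l\geq2$, of weights $1$, $k-1$ and $lk$, and set
$$
\eta_0=1,\qquad\eta_1=uv,\qquad\eta_2=\tfrac12h_2(u)h_2(v)+w_2,\qquad\eta_l=\sqrt{l!}\,w_l\quad(l\geq3).
$$
Only those $\eta_l$ with $lk\leq D$ will be used. Like $h_l(y)$, the polynomial $\eta_l$ has weight $lk$ and second moment $l!$. Consequently
$$
\widetilde X^\varepsilon=\sum_{0\leq l\leq D/k}\varepsilon^l\,\eta_l\,Q_{l,\varepsilon}
$$
is a unit vector in $V(\bn)$ for a suitable $\bn$. By Lemma~\ref{ones},
\begin{align}\label{comp}
\E\,\Phi(\widetilde X^\varepsilon)\leq M(1,\dots,1)=\E\,\Phi(X^\varepsilon).
\end{align}

We expand both sides of \eqref{comp} by Taylor's formula around $Q_{0,\varepsilon}$, and integrate first in the new variables. By \eqref{smooth}, up to an error $O(\varepsilon^5)$ the new variables enter only through the moments $\E\,\eta_{l_1}\cdots\eta_{l_r}$ and $\E\,h_{l_1}(y)\cdots h_{l_r}(y)$ with $l_i\geq1$ and $l_1+\dots+l_r\leq4$. For the $\eta_l$ these moments are
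\begin{gather*}
\E\eta_l=\E\eta_1\eta_2=\E\eta_1\eta_3=\E\eta_1^3=0,\\
\E\eta_1^2=1,\qquad\E\eta_2^2=2,\qquad\E\eta_1^2\eta_2=2,\qquad\E\eta_1^4=9.
\end{gather*}
The $h_l(y)$ give the same values, with the single exception $\E y^4=3$. Hence
\begin{align*}
\E\,\Phi(\widetilde X^\varepsilon)-\E\,\Phi(X^\varepsilon)
&=\frac{9-3}{24}\,\varepsilon^4\,\E\,\Phi^{(4)}(Q_{0,\varepsilon})\,Q_{1,\varepsilon}^4+O(\varepsilon^5)\\
&=\frac{\varepsilon^4}{4}\,\E\,\Phi^{(4)}(X)\Big(\frac{\partial X}{\partial x}\Big)^4+o(\varepsilon^4).
\end{align*}
In view of \eqref{pos} and \eqref{comp}, this forces $\partial X/\partial x\equiv0$.
\end{proof}

\subsection{Conclusion of the proof}\label{concl}
Lemmas~\ref{ones} and~\ref{remove} show that $M(\bn)$ equals the maximum in Theorem~\ref{thm3}. This proves the theorem on $\R^n$ under the assumption \eqref{smooth}.

If $\Phi$ is merely admissible, put
$$
\Phi_\tau(t)=\E\,\Phi(t+\tau g)+\tau t^4,\qquad 0<\tau\leq1.
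$$
These functions satisfy \eqref{smooth}, since $\Phi_\tau^{(4)}\geq24\tau$. They have a common polynomial bound and converge to $\Phi$ locally uniformly as $\tau\to0$. The coefficients $(c_j)$ range over a compact set, so we may pass to the limit by dominated convergence.

For the hypercube we recall the observation behind Eaton's theorem. If $\Phi$ is admissible and $a,c\in\R$, then
\begin{align}\label{eaton}
s\mapsto\Phi(a+c\sqrt s)+\Phi(a-c\sqrt s)\quad\text{is convex on }[0,\infty).
\end{align}
Indeed, the derivative of this function is $\frac{c^2}{2}\int_{-1}^1\Phi''(a+\theta c\sqrt s)\,d\theta$, which is nondecreasing in $s$ because $\Phi''$ is convex. Jensen's inequality with $s=g^2$ gives
$$
\tfrac12\big(\Phi(a+c)+\Phi(a-c)\big)\leq\E\,\Phi(a+cg).
$$
Extend $f$ from $\{-1,1\}^n$ to a polynomial on $\R^n$ which is affine in each variable. The last inequality allows us to replace the signs by Gaussian variables one at a time without decreasing $\E\,\Phi(f)$. The extension of $f_j$ lies in the $j$-th Wiener chaos and has the same $L^2$ norm as $f_j$. So the claim on the hypercube follows from the claim on $\R^n$, and Theorem~\ref{thm3} is proved.

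\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}

In the upper bounds it is enough to consider $m_k\geq0$ and real $f$. Indeed, $T_m$ differs from $T_{|m|}$ by an isometry of $L^2$, and for $q\geq2$ the triangle inequality in $L^{q/2}$ gives $\|F\|_q^2\leq\|\operatorname{Re}F\|_q^2+\|\operatorname{Im}F\|_q^2$. We write $\widehat h_d=h_d/\sqrt{d!}$.

\subsection{The necessity part}\label{nec}
This step is standard; for the sphere compare \cite[Lemma~2.2]{FI}. Let
$$
s_n=\sqrt{n+1}\,\xi_1\quad\text{for }\xi\in\Sp^n,\qquad\text{or}\qquad s_n=\frac{x_1+\dots+x_n}{\sqrt n}\quad\text{for }x\in\{-1,1\}^n.
$$
For $k\leq n$ let $P_{k,n}$ be the monic orthogonal polynomial of degree $k$ for the law of $s_n$. Then $P_{k,n}(s_n)$ is homogeneous of degree $k$: it is a zonal harmonic in the first case and a multiple of the $k$-th elementary symmetric polynomial in the second.

The variables $s_n$ converge to $g$ in law, together with all their moments. Hence the coefficients of $P_{k,n}$ converge to those of $h_k$, and for every finite sequence $(c_k)$ and every $1\leq r<\infty$,
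$$
\lim_{n\to\infty}\Big\|\sum_kc_kP_{k,n}(s_n)\Big\|_r=\Big\|\sum_kc_kh_k\Big\|_r.
$$
It follows that
\begin{align}\label{lower}
\liminf_{n\to\infty}\|T_m\|_{\Sp^n}\geq\|T_m\|_\R,\qquad\liminf_{n\to\infty}\|T_m\|_{\{-1,1\}^n}\geq\|T_m\|_\R.
\end{align}
The inequality $\|T_m\|_{\R^n}\geq\|T_m\|_\R$ is obvious. Choosing for $m$ the indicator of $\{d\}$, we see that each of (i), (ii), (iii) in Theorem~\ref{thm1} implies (iv).

\subsection{The sufficiency part}
Let $f$ be a real polynomial of degree $D$ on $\R^n$ or $\{-1,1\}^n$ with $T_mf\neq0$. Put $S=\{j\leq D:m_j>0\}$ and $b_j=m_j^{-2}$. Then
$$
\sum_{j\in S}b_j\|(T_mf)_j\|_2^2\leq\|f\|_2^2.
$$
Moreover, every polynomial in the maximum in Theorem~\ref{thm3} is of the form $T_mP$, where $P$ is a polynomial on $\R$ with $\|P\|_2=1$. We apply that theorem with $\Phi(t)=|t|^q$ to a multiple of $T_mf$ and obtain $\|T_mf\|_q\leq\|T_m\|_\R\|f\|_2$. Together with Section~\ref{nec}, this proves \eqref{mult}.

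We turn to the sphere. A standard Gaussian vector in $\R^{n+1}$ can be written as $x=R\xi$, where $R=|x|$ is independent of $\xi$ and $\xi$ is uniform on $\Sp^n$. Let $\mu_k=\E R^k$. If $f_k$ is a spherical harmonic of degree $k$, then $F_k(x)=R^kf_k(\xi)$ is a harmonic polynomial. It is therefore an eigenfunction of the Ornstein--Uhlenbeck operator and lies in the $k$-th Wiener chaos. Also $\|F_k\|_2^2=\mu_{2k}\|f_k\|_2^2$.

We claim that, on each of the three spaces, every real $f$ which is homogeneous of degree $d$ with $\|f\|_2=1$ satisfies
\begin{align}\label{even}
\E\,\Phi(f)\leq\E\,\Phi\big(\widehat h_d(g)\big)\qquad\text{for all even admissible }\Phi.
\end{align}
On $\R^n$ and $\{-1,1\}^n$ this is Theorem~\ref{thm3} with $S=\{d\}$ and $b_d=1$. On $\Sp^n$ we use \eqref{eaton} with $a=0$ and $c=f(\xi)$. Jensen's inequality with $s=R^{2d}/\mu_{2d}$ gives $\E\,\Phi(f)\leq\E\,\Phi(F_d/\sqrt{\mu_{2d}})$, and the Gaussian case applies to the right side. With $\Phi(t)=|t|^q$, \eqref{even} shows that (iv) implies (i), (ii) and (iii) in Theorem~\ref{thm1}.

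Finally, suppose that $m_k=0$ for $k>D$, and let $f=\sum f_k$ be a polynomial on $\Sp^n$. Put $F=\sum_{k\leq D}F_k/\mu_k$. Then $T_mf(\xi)$ is the conditional expectation of $T_mF(x)$ given $\xi$. By \eqref{mult},
$$
\|T_mf\|_q\leq\|T_mF\|_q\leq\|T_m\|_\R\,\|F\|_2\leq\|T_m\|_\R\,\max_{k\leq D}\frac{\sqrt{\mu_{2k}}}{\mu_k}\,\|f\|_2.
$$
For fixed $k$ we have $\mu_k\sim n^{k/2}$ as $n\to\infty$, so the maximum tends to $1$. Combined with \eqref{lower}, this gives $\|T_m\|_{\Sp^n}\to\|T_m\|_\R$.

\subsection{The cases of equality}
Let $q>3$, and let $f$ be real and homogeneous of degree $d$ on $\R^n$, with $\|f\|_2=1$ and $\|f\|_q=C_{d,q}$. Fix an integer $N\geq q$. If $c>0$ is small, then
$$
c\,t^{2N}e^{-t^2}\leq q(q-1)(q-2)(q-3)\,|t|^{q-4}\qquad\text{for all }t\neq0.
$$
Let $\Phi$ be an even function with $\Phi^{(4)}(t)=c\,t^{2N}e^{-t^2}$. Then $\Phi$ satisfies \eqref{smooth}, and both $\Phi(t)$ and $|t|^q-\Phi(t)$ are even and admissible. Inequality \eqref{even} holds for each of these two functions and is an equality for their sum. Hence it is an equality for $\Phi$.

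By Lemmas~\ref{ones} and~\ref{remove} with $S=\{d\}$ and $b_d=1$, this means that $f$ is a maximizer for $M(n,1,\dots,1)$. It depends on no variable of weight two, so Lemma~\ref{rank} with $k=1$ shows that $f=\pm\widehat h_d(x\cdot e)$ for a unit vector $e$. The converse is clear. This completes the proof of Theorem~\ref{thm1}.

\subsection{Tail estimates}
We prove Corollary~\ref{cor}. For $0\leq s<t$ the function $u\mapsto(|u|-s)_+^3$ is even and admissible. By \eqref{even},
$$
\mathbb P(|f|\geq t)\leq\frac{\E\,\big(|\widehat h_d(g)|-s\big)_+^3}{(t-s)^3}.
$$
For large $t$ write $t=\widehat h_d(x+3/x)$ with $x$ large, and take $s=\widehat h_d(x)$. Then $|\widehat h_d(g)|>s$ if and only if $|g|>x$. Let $\varphi$ be the Gaussian density and $\delta=\widehat h_d'(x)/x$. As $x\to\infty$, we have $t-s\sim3\delta$ and, by dominated convergence,
\begin{align*}
\E\,\big(|\widehat h_d(g)|-s\big)_+^3&=\frac{2\varphi(x)}{x}\int_0^\infty\big(\widehat h_d(x+u/x)-\widehat h_d(x)\big)^3e^{-u-u^2/(2x^2)}\,du\\
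&\sim\frac{2\varphi(x)}{x}\cdot6\delta^3.
\end{align*}
On the other hand,
$$
\mathbb P\big(|\widehat h_d(g)|\geq t\big)=\mathbb P(|g|\geq x+3/x)\sim e^{-3}\,\frac{2\varphi(x)}{x}.
$$
The corollary follows, since $6e^3/27=2e^3/9$.

\subsection{Counterexample for $2<q<3$}
Let $m=(1,r,0,0,\dots)$ with $r>0$, so that
$$
\|T_m\|_\R=\max\big\{\|a+rcg\|_q:\ a,c\in\R,\ a^2+c^2=1\big\}.
$$
At $r_0=(q-1)^{-1/2}$ the maximum equals $1$ by Nelson's theorem. It is attained only for $c=0$, because the extremals in that theorem are multiples of exponentials of linear functions \cite{Ca}. For $r>r_0$ the maximum exceeds $1$, as one sees by expanding to second order in $c$. By compactness, if $r>r_0$ is close to $r_0$, then the maximum is attained at a point $(a,c)$ for which $\tau=rc/a$ is small and nonzero.

As $\tau\to0$,
$$
\frac{|1+\tau|^q+|1-\tau|^q}{2}-\E\,|1+\tau g|^q=-\frac{q(q-1)(q-2)(q-3)}{12}\,\tau^4+o(\tau^4),
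$$
and for $2<q<3$ the leading coefficient is positive. Testing with $f(x)=a+cx$ on $\{-1,1\}$, we conclude that $\|T_m\|_{\{-1,1\}}>\|T_m\|_\R$. This completes the proof of Theorem~\ref{thm2}.

\begin{remark}
The multipliers $e^{-t\sqrt{k(k+n-1)/n}}$ of the semigroup $e^{-t\sqrt{-\Delta/n}}$ on $\Sp^n$ converge to $e^{-t\sqrt k}$. By Theorem~\ref{thm1}, changing each $m_k$ by $\varepsilon_k$ changes $\|T_m\|_{\Sp^n}$ by at most $\sum_k|\varepsilon_k|\,C_{k,q}$, where $C_{0,q}=1$. So Theorem~\ref{thm2} shows that, for $q\geq3$, the norm of this semigroup from $L^2$ to $L^q$ on spherical polynomials of degree at most $D$ converges, as $n\to\infty$, to
$$
\max\Big\{\Big\|\sum_{k=0}^De^{-t\sqrt k}\,c_k\,\widehat h_k\Big\|_q:\ \sum_{k=0}^Dc_k^2=1\Big\}.
$$
Thus, for $p=2$ and bounded degree, the zonal functions used in \cite{FI} and their linear combinations give the strongest possible obstruction to hypercontractivity in the limit of large dimension.
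\end{remark}

\end{document}
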